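# A short proof that loop-erased random walk on a planar graph converges to chordal SLE₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uchiyama proved that if the random walk on a directed planar graph, started from one vertex, converges to Brownian motion, then its loop-erased excursions in arbitrary grid domains converge to chordal SLE₂. We give a short, self-contained proof. The main difficulty is the behaviour of harmonic functions at a rough boundary point. We settle it by one application of optional stopping.

## 1. The theorem, and what is new

Let $V\subset\mathbb C$ be locally finite with $0\in V$, and let $p$ be an irreducible transition probability on $V$. The segments $[x,y]$ with $p(x,y)>0$ are the edges of a directed graph $G$. We assume that $G$ is planar: distinct segments meet only at common endpoints. Paths are interpolated linearly, and curves are compared in the uniform metric modulo time change. The only further hypothesis is:

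**(H)** As $h\downarrow0$, the walk from $0$, multiplied by $h$ and stopped on leaving the unit disc, converges in law to Brownian motion stopped in the same way.

A *grid domain* $D$ is a bounded simply connected domain whose boundary is a union of edges. Its boundary vertices are regarded as prime ends. The *excursion* from a boundary vertex $a$ to another one $b$ is the walk from $a$, conditioned to step into $D$ and then to leave $D$ at $b$, where it is stopped. We assume that this event has positive probability.

**Theorem** (Uchiyama [U, Theorem 5.5]). *Assume (H). Let $D_n$ be grid domains with distinct boundary vertices $a_n,b_n$. Let $\psi_n:D_n\to\mathbb H$ be conformal maps with $\psi_n(a_n)=\infty$ and $\psi_n(b_n)=0$. Suppose that $\rho_n=\operatorname{dist}(\psi_n^{-1}(i),\partial D_n)\to\infty$ and that the sets $D_n/\rho_n$ are uniformly bounded. Let $\gamma^n$ be the loop-erasure of the time reversal of the excursion from $a_n$ to $b_n$.*

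*Then the Loewner driving function of $\psi_n(\gamma^n)$ converges in law, locally uniformly, to $\sqrt2$ times a standard Brownian motion.*

### Previous work

Lawler, Schramm and Werner [LSW] proved the radial theorem on lattices, and Zhan [Z] proved a chordal version on $\mathbb Z^2$. Yadin and Yehudayoff [YY] proved the radial theorem under (H). Suzuki [Su] proved the chordal theorem assuming a uniform invariance principle and a boundary that is analytic near $a$.

Chelkak and Wan [CW] and Karrila [K] later treated rough boundaries on the square lattice and on isoradial graphs, respectively. Their arguments use estimates valid down to the lattice scale, which (H) does not supply.

To my knowledge, Uchiyama's is the only proof of the theorem as stated. It imports the Poisson kernel approximation, which is the main technical result of [YY]. It then constructs auxiliary domains, proves a series of harmonic measure estimates, and establishes a five-step estimate for the conditioned walk [U, Proposition 4.6]. It concludes with a moving base point and the embedding argument of [LSW].

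### What is new

The theorem is Uchiyama's; the proof is new. Its main step, Lemma 4, says that if discrete harmonic functions vanish on a boundary arc and converge uniformly to a function that is negative inside the domain, then they are nonpositive right up to the arc. This lemma replaces the auxiliary domains and the estimates for conditioned walks.

The Poisson kernel approximation is also proved here (Lemma 3), and the base point never moves. The proof quotes no result about random walks on planar graphs or about loop-erased walks. It uses standard facts about conformal maps, Brownian motion, martingales and the Loewner equation. Section 7 recovers Uchiyama's Proposition 4.6 as a corollary.

Several ideas are borrowed:

- Intersecting the walk with a path supplied by the maximum principle comes from [YY].
- Letting the walk cross $\partial D$ and considering its last boundary visit comes from [U].
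- Treating a boundary Harnack principle as a statement about signs is in the spirit of [DS].
- Identifying the Poisson kernel by compactness follows [CS].
- The observable is that of [LSW, Su], and we expand it at infinity as in [Sm].

### Conventions

We divide everything by $\rho_n$, so that $S$ denotes the walk on $G_n=G/\rho_n$. Convergence of unstopped walks means convergence when they are stopped on leaving any large disc. By (H) and scaling, the walk from $0$ converges to Brownian motion. We write $B(z,r)$ for an open disc. The closure $\overline{\mathbb H}$ includes $\infty$ and carries the spherical metric. Finally, put

$$k(z)=\operatorname{Im}(-1/z).$$

## 2. Convergence from every starting point

We use three elementary facts.

**(P)** Two paths of the graph that meet share a vertex. Indeed, if they meet inside an edge, they share that edge.

**(M)** If $f$ is harmonic on a finite set $A$ of vertices and $x\in A$, then there is a path from $x$ to the complement of $A$ on which $f\ge f(x)$.

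Otherwise, maximise $f$ over the vertices reachable from $x$ by paths on which $f\geq f(x)$. Every out-neighbour of a maximiser is again a maximiser, contradicting irreducibility.

**(B)** Say that a curve *surrounds* a set if it contains a loop separating that set from $\infty$. Start Brownian motion in $\overline{B(z,\varepsilon)}$. With probability tending to $1$ as $\varepsilon/r\to0$, it surrounds $B(z,\varepsilon)$ before leaving $B(z,r)$, and so does every curve sufficiently close to it.

This holds because in each dyadic annulus Brownian motion has a fixed chance of closely following a self-crossing loop. The lower bound passes to any sequence of curves converging to Brownian motion.

It follows that *the edges of $G_n$ meeting a fixed bounded set have length $o(1)$.* Otherwise, along a subsequence, there are $z$, $r$ and edges that pass within $o(1)$ of $z$ with both ends outside $B(z,r)$. The walk cannot cross such an edge inside $B(z,r)$. Yet by (H) and (B), with probability bounded below it makes a loop in $B(z,r)$ around a fixed small disc centred at $z$. This is a contradiction. By (H), the vertices of $G_n$ also become dense in $\mathbb C$.

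**Lemma 1.** *If $x_n\to x$ are vertices of $G_n$, then the walk from $x_n$ converges to Brownian motion from $x$.*

*Proof.* Fix $r>0$ and a continuous function $\chi:\mathbb C\to[0,1]$, with mean $\bar\chi$ over $\partial B(x,r)$. Let $h_n(y)$ be the expected value of $\chi$ at the first vertex outside $B(x_n,r)$ visited by the walk from $y$.

For small $\varepsilon$, let $\mu_n$ be the law of the first vertex of $B(x,\varepsilon)$ visited by the walk from $0$, given that this happens before it leaves a fixed large disc. By (H) and the strong Markov property, the walk started from $\mu_n$ converges to a Brownian motion started in $\overline{B(x,\varepsilon)}$.

By (M), there is a path from $x_n$ out of $B(x_n,r)$ on which $h_n\ge h_n(x_n)$. By (P) and optional stopping, for large $n$,

$$\int h_n\,d\mu_n\ \ge\ h_n(x_n)\,\mathbb P_{\mu_n}\big(S\text{ surrounds }B(x,\varepsilon)\text{ before leaving }B(x,r/2)\big).$$

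Let $n\to\infty$ and then $\varepsilon\to0$. This gives $\limsup h_n(x_n)\le\bar\chi$. The same bound for $1-\chi$ gives $h_n(x_n)\to\bar\chi$.

Thus the exit law from $B(x_n,r)$ converges to the uniform law on $\partial B(x,r)$, for every convergent sequence of starting points. Now record the walk each time it has moved a distance at least $r$ from the last recorded point. By the Markov property, the recorded sequence converges in law to the corresponding Brownian sequence. Between records, each curve stays within $r+o(1)$ of the last record. Let $r\to0$. ∎

Call a sequence $(D_n,\psi_n)$ *admissible* if the $D_n$ are uniformly bounded grid domains of $G_n$, the maps $\psi_n:D_n\to\mathbb H$ are conformal, and $\operatorname{dist}(\psi_n^{-1}(i),\partial D_n)$ is bounded below.

By Koebe's theorems, the last condition is equivalent to a lower bound on $|(\psi_n^{-1})'(z_n)|$ for some, or any, sequence $z_n$ in a compact subset of $\mathbb H$. So admissibility is preserved under composition with a fixed automorphism of $\mathbb H$. Moreover, the maps $\psi_n^{-1}$ have bounded univalent subsequential limits, and the images of the vertices become dense in $\overline{\mathbb H}$.

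For admissible sequences we have the following classical fact.

**(C)** For every $\varepsilon>0$ there is $d>0$ such that, for all $n$, each curve in $D_n$ of diameter at most $d$ has an image of spherical diameter at most $\varepsilon$.

Indeed, a small curve is far from one of the points $\psi_n^{-1}(i)$ and $\psi_n^{-1}(2i)$. Since points are polar, Brownian motion from that point is unlikely to hit the curve before leaving a fixed disc containing $D_n$. But Brownian motion from $i$ or $2i$ hits any curve of spherical diameter at least $\varepsilon$ before leaving $\mathbb H$ with probability at least $c(\varepsilon)>0$. Conformal invariance gives (C).

In particular, the images of edges are uniformly small.

**Lemma 2.** *Let $(D_n,\psi_n)$ be admissible, and let $x_n$ be vertices with $\psi_n(x_n)\to z\in\overline{\mathbb H}$. Then the image of the walk from $x_n$, stopped on $\partial D_n$, converges to Brownian motion from $z$ stopped on $\partial\mathbb H$. If $z\in\partial\mathbb H$, the limit is the constant curve.*

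*Proof.* By Lemma 1 and compactness, we can couple the walk with a Brownian motion $W$ from $x_n$ so that, after a time change, they stay within some $\delta_n\to0$ of each other with probability tending to $1$.

Until one of them comes within $2\delta_n$ of $\partial D_n$, the segment joining them lies in $D_n$. Their images are therefore $o(1)$ apart, by (C).

After first coming within $3\delta_n$ of $\partial D_n$, each process moves only $o(1)$, in probability, before hitting $\partial D_n$. Indeed, by Lemma 1 and (B) it makes a small loop around a point of $\partial D_n$, and $\partial D_n$ is connected with diameter bounded below. By (C), these final pieces have small images.

Finally, $\psi_n(W)$ is a time-changed Brownian motion from $\psi_n(x_n)$. ∎

## 3. The Poisson kernel

**Lemma 3.** *Let $(D_n,\psi_n)$ be admissible, and let $b_n$ be a boundary vertex with $\psi_n(b_n)=0$. Let $u_n(x)$ be the probability that the walk from $x$ leaves $D_n$ at $b_n$. Suppose that $u_n$ does not vanish identically on $\{|\psi_n|\ge1\}$. Then there are constants $\lambda_n>0$ such that, for every $r>0$,*

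$$\lambda_nu_n-k\circ\psi_n\to0\quad\text{uniformly on the vertices in }\{|\psi_n|\ge r\}.$$

*Proof.* Choose vertices $o_n$ with $\psi_n(o_n)\to i$. We first show that, for $0<r<1$ and large $n$,

$$u_n\le C_r\,u_n(o_n)\quad\text{on }\{|\psi_n|\ge r\}.\tag{1}$$

Let $\alpha_\pm$ be the polygonal curve from $i$ through $(\mp1+2i)r/4$ to $\pm r/4$. The last segments of these two curves cross. Let $E_\pm$ be the event that the image of the stopped walk from $o_n$ is within $\delta$ of $\alpha_\pm$ as a curve. Take $\delta=\delta(r)$ small. Then the images of any trajectory in $E_+$ and any trajectory in $E_-$ together separate $0$ from $\{|z|\ge r\}$ in $\overline{\mathbb H}$. By Lemma 2, both events have probability at least $c_r>0$ for large $n$.

Suppose $|\psi_n(x)|\ge r$ and $u_n(x)>0$. By (M), there is a path from $x$ to $b_n$ on which $u_n\ge u_n(x)$. It meets every trajectory in $E_+$ or every trajectory in $E_-$, since otherwise it would avoid a separating pair. Optional stopping gives $u_n(o_n)\ge c_ru_n(x)$, which is (1).

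In particular $u_n(o_n)>0$. Put $h_n=u_n/u_n(o_n)$. Suppose that $\psi_n(x_n)$ and $\psi_n(y_n)$ tend to the same point $z\ne0$.

- If $z\in\mathbb H$ and $h_n(x_n)>0$, take the path from $x_n$ to $b_n$ given by (M). By Lemma 2 and (B), the walk from $y_n$ hits it before $\partial D_n$ with probability $1-o(1)$. So $h_n(y_n)\ge(1-o(1))h_n(x_n)$. By symmetry and (1), $h_n(x_n)-h_n(y_n)\to0$.
- If $z\in\partial\mathbb H$, then by Lemma 2 the walk from $x_n$ hits $\partial D_n$ before its image leaves a given neighbourhood of $z$, with probability $1-o(1)$. By (1) and optional stopping, $h_n(x_n)\to0$.

By the Arzelà–Ascoli argument, every subsequence has a further subsequence along which $h_n-h\circ\psi_n\to0$ uniformly on each set $\{|\psi_n|\ge r\}$. Here $h\ge0$ is continuous on $\overline{\mathbb H}\setminus\{0\}$, vanishes on $\partial\mathbb H\setminus\{0\}$, and satisfies $h(i)=1$. By Lemma 2 and optional stopping, $h$ has the mean value property. The Herglotz representation of positive harmonic functions now gives $h=k$. ∎

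## 4. The sign lemma

Lemma 3 says nothing about ratios of harmonic functions near the boundary, where the functions tend to zero. The next lemma supplies that information.

**Lemma 4.** *Let $(D_n,\psi_n)$ be admissible and let $N=\{z\in\overline{\mathbb H}:|z|<5r\}$. Let $f_n$ be harmonic at the interior vertices of $\psi_n^{-1}(N)$ and zero at the vertices of $\partial D_n$ in this set. Suppose that $f_n-F\circ\psi_n\to0$ uniformly on all these vertices, where $F$ is continuous on $N$ and $F<0$ on $N\cap\mathbb H$.*

*Then, for all large $n$, we have $f_n\le0$ on $\{|\psi_n|\le r\}$.*

*Proof.* By scaling, take $r=1$. There are numbers $\varepsilon_n\downarrow0$ with $f_n\le\varepsilon_n$ on $\psi_n^{-1}(N)$. Suppose the conclusion fails along a subsequence. We may assume that $\psi_n^{-1}$ converges locally uniformly to a bounded univalent map $\Phi$.

**A positive path along the boundary.** By (M), there is a path $\pi_n$ from $\{|\psi_n|\le1\}$ to $\{|\psi_n|\ge4\}$, stopped on arrival, on which $f_n>0$. It avoids $\partial D_n$, where $f_n=0$. Since $F<0$ in $N\cap\mathbb H$, the maximal height of $\psi_n(\pi_n)$ tends to zero. So this curve crosses one of the strips $1\le\pm\operatorname{Re}z\le3$ at height $o(1)$. The two cases are symmetric, and we assume the sign is $+$.

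**Two Euclidean discs.** By (C), choose $d>0$ so that any curve in $D_n$ of diameter at most $5d$ whose image meets $B(2,1/2)$ has its image in $B(2,3/4)$.

For $z=2+iy$, Koebe's theorem gives

$$y|\Phi'(z)|\le2\operatorname{dist}(\Phi(z),\partial\Phi(\mathbb H))\to0\qquad(y\downarrow0).$$

Fix $y<1/4$ with $2y|\Phi'(z)|<d$, and put $w=\Phi(z)$. We have $\operatorname{dist}(\psi_n^{-1}(z),\partial D_n)\le2y|(\psi_n^{-1})'(z)|$. Hence, for large $n$, there is a vertex $s_n\in\partial D_n$ with $|s_n-w|<d$.

Let $\Delta=B(w,2d)$. Let $K\subset\Delta$ be a fixed closed disc about $w$, so small that $K\subset D_n$ and $\psi_n(K)\subset B(z,y/2)$ for large $n$. Then, for large $n$, $f_n\le-c$ on $K$ with a constant $c>0$.

Let $Q_n$ be the component of $\Delta\cap D_n$ containing $K$. By the choice of $d$, the images of $Q_n$ and of the edges issuing from its vertices lie in $B(2,1)$. Consequently:

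> $(*)$ A path in $\Delta$ from $\partial D_n$ to $K$ visits a vertex of $\pi_n\cap Q_n$ after its last visit to $\partial D_n$.

Indeed, after that last visit the path lies in $Q_n$. Its image climbs from the real line to height $y/2$ inside the strip $1<\operatorname{Re}z<3$. It therefore meets $\psi_n(\pi_n)$, and (P) applies.

**Optional stopping.** Run the walk from $s_n$ on the whole graph, without killing it on $\partial D_n$. Let $T$ be the first time it is at a vertex in $K$ or outside $\Delta$. By Lemma 1,

$$\liminf_n\mathbb P(S_T\in K)>0.\tag{2}$$

As in Doob's upcrossing argument, we buy on $\pi_n\cap Q_n$ and sell on $\partial D_n$. Precisely, let $I_m=1$ if, by time $m$, the walk has visited $\pi_n\cap Q_n$ since its latest visit to $\partial D_n$. Let $I_m=0$ otherwise. The total gain is

$$X=\sum_{m<T,\ I_m=1}\big(f_n(S_{m+1})-f_n(S_m)\big).$$

If $m<T$ and $I_m=1$, then $S_m\in Q_n$, where $f_n$ is harmonic. Also $\mathbb ET<\infty$, since $\Delta$ contains finitely many vertices. Hence $\mathbb EX=0$.

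Each holding period starts where $f_n>0$. A period that ends on $\partial D_n$, where $f_n=0$, therefore has negative gain. Only the last period can end elsewhere, so $X\le\varepsilon_n$ always. If $S_T\in K$, then by $(*)$ a holding period ends at $S_T$, so $X\le-c$. Thus

$$0=\mathbb EX\le\varepsilon_n-c\,\mathbb P(S_T\in K),$$

which contradicts (2). ∎

## 5. The observable

We return to the setting of the theorem, where $(D_n,\psi_n)$ is admissible. For a function $f$, write

$$\nu f=\sum_xp(a_n,x)f(x),$$

the sum being over the edges that enter $D_n$ from the prime end $a_n$. By (C), the images of these vertices $x$ tend uniformly to $\infty$.

A *slit* is a sequence $\eta=(\eta_0,\dots,\eta_j)$ in which $\eta_0=b_n$, the other terms are distinct interior vertices, and each $(\eta_{l+1},\eta_l)$ is an edge. Then $D_n\setminus\eta$ is a grid domain. Let $u_\eta(x)$ be the probability that the walk from $x$ first meets $\partial D_n\cup\eta$ at the tip $\eta_j$.

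For the trivial slit $(b_n)$, write $v$ instead of $u_\eta$. By assumption $\nu v>0$, so Lemma 3 applies to $v$. Let $\tilde v_n$ be the multiple of $v$ that it provides.

Let $U_s$, $0\le s\le t$, be the driving function of $\psi_n(\eta)$, so that the Loewner maps satisfy $\partial_sg_s=2/(g_s-U_s)$. Put $Z_\eta=g_t-U_t$. Then $Z_\eta\circ\psi_n$ maps $D_n\setminus\eta$ onto $\mathbb H$ and sends the tip to $0$.

For $L\ge1$, call $\eta$ *$L$-bounded* if $t\le L$ and $\sup|U|\le L$. In that case the Loewner equation can be solved for all complex $z$ with $|z|\ge10L$. For these $z$ it gives $|g_t(z)-z|\le1$ and $g_t(z)=z+2t/z+O_L(|z|^{-2})$. Hence $\psi_n(\eta)\subset B(0,10L)$, and

$$\frac1{Z_\eta(z)}=\frac1z+\frac{U_t}{z^2}+\frac{U_t^2-2t}{z^3}+O_L(|z|^{-4}).\tag{3}$$

At $z=20Li$, the value $Z_\eta(z)$ stays in a compact subset of $\mathbb H$, and $|Z_\eta'(z)|\le2$ by Cauchy's estimate. So $(D_n\setminus\eta^n,Z_{\eta^n}\circ\psi_n)$ is admissible for every sequence of $L$-bounded slits $\eta^n$.

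**Lemma 5.** *Fix $L$, a point $z\in\mathbb H$ with $|z|\ge12L$, and vertices $w_n$ with $\psi_n(w_n)\to z$. For large $n$, the following holds for all $L$-bounded slits $\eta$. If $\nu u_\eta=0$, then $u_\eta(w_n)=0$. Otherwise*

$$M(\eta):=\nu\tilde v_n\cdot\frac{u_\eta(w_n)}{\nu u_\eta}=k(Z_\eta(z))+o(1),$$

*where the error is uniform in $\eta$.*

*Proof.* Take any sequence of $L$-bounded slits $\eta^n$ with $u_{\eta^n}(w_n)+\nu u_{\eta^n}>0$. It suffices to show that, along a subsequence, $\nu u_{\eta^n}>0$ and the estimate holds.

By Montel's theorem, we may assume that $Z_{\eta^n}\to Z$ uniformly on $\{|\zeta|\ge11L\}$. Lemma 3, applied in $D_n\setminus\eta^n$, gives positive multiples $\tilde u_n$ of $u_{\eta^n}$ such that

$$\tilde u_n-k\circ Z\circ\psi_n\to0\quad\text{and}\quad\tilde v_n-k\circ\psi_n\to0$$

uniformly on $\{|\psi_n|\ge11L\}$.

Use the coordinate $\xi=-1/\psi_n$, which sends $a_n$ to $0$. The two limits become $\operatorname{Im}R(\xi)$ and $\operatorname{Im}\xi$, where $R(\xi)=-1/Z(-1/\xi)$. The function $R$ is holomorphic near $0$, is real on the real axis, and equals $\xi+O(\xi^2)$. Therefore $\operatorname{Im}R(\xi)/\operatorname{Im}\xi\to1$ as $\xi\to0$ in $\mathbb H$.

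Given $\varepsilon>0$, Lemma 4 thus applies, in a small half-disc, to both

$$\tilde u_n-(1+\varepsilon)\tilde v_n\qquad\text{and}\qquad(1-\varepsilon)\tilde v_n-\tilde u_n.$$

For large $n$, both functions are nonpositive at every vertex in the sum defining $\nu$. Hence $\nu\tilde u_n/\nu\tilde v_n\to1$. In particular $\nu u_{\eta^n}>0$, and

$$M(\eta^n)=\tilde u_n(w_n)\,\frac{\nu\tilde v_n}{\nu\tilde u_n}\to k(Z(z)).\qquad∎$$

## 6. Proof of the theorem

Write $\gamma=\gamma^n$, and let $U$ be the driving function of $\psi_n(\gamma)$. It is defined for all times, because the last edge of $\gamma$ approaches $a_n$ nontangentially. Let $t_j$ be the Loewner time of $\gamma[0,j]$.

Fix $L$, and let $J$ be the first $j$ for which $\gamma[0,j]$ is not $L$-bounded. For large $n$ this happens before the last step, since the image of the last edge is near $\infty$.

**Small steps.** Suppose an edge extends an $L$-bounded slit $\eta$. By (C), its image under $Z_\eta\circ\psi_n$ is a curve from $0$ of diameter $o(1)$, uniformly. A curve from $0$ of diameter $\delta$ has Loewner time $O(\delta^2)$ and driving function $O(\delta)$; see [LSW, Lemma 2.1]. So, up to step $J$, the increments of $t_j$ and the oscillation of $U$ during one step are uniformly $o(1)$. In particular, for large $n$, every one-step extension of an $L$-bounded slit is $(L+1)$-bounded. We use Lemma 5 with $L+1$ in place of $L$.

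**The martingale.** For the walk from an interior vertex $x$, let $E_\eta$ be the event that it leaves $D_n$ at $b_n$ and that the loop-erasure of its reversal begins with $\eta=(\eta_0,\dots,\eta_j)$. Equivalently, it leaves at $b_n$ and, for each $l<j$, its first visit to $\eta_l$ is made from $\eta_{l+1}$.

On this event the walk first meets $\partial D_n\cup\eta$ at $\eta_j$. The strong Markov property at that time gives

$$\mathbb P_x(E_\eta)=u_\eta(x)\,q(\eta),$$

where $q(\eta)=\mathbb P_{\eta_j}(E_\eta)$ does not depend on $x$. Therefore $\mathbb P(\gamma[0,j]=\eta)=q(\eta)\,\nu u_\eta/\nu v$. For every $(L+1)$-bounded slit $\eta$, it follows that

$$\mathbb E\big[M(\gamma[0,j]);\ \gamma[0,j]=\eta\big]=\frac{\nu\tilde v_n}{\nu v}\,\mathbb P_{w_n}(E_\eta).$$

When $\nu u_\eta=0$, both sides vanish by Lemma 5.

If $\eta$ is $L$-bounded, then $w_n\notin\eta$. So for the walk from $w_n$, the event $E_\eta$ is the disjoint union of the events $E_{\eta'}$ over the one-step extensions $\eta'$ of $\eta$. Hence $M(\gamma[0,j\wedge J])$ is a martingale.

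**Two approximate martingales.** By (3), as $y\to\infty$,

$$U_t=y^2\,k\big(Z_\eta(ye^{i\pi/4})\big)-\frac y{\sqrt2}+O_L(1/y),$$

$$U_t^2-2t=y^2-y^3\,k\big(Z_\eta(iy)\big)+O_L(1/y).$$

Apply Lemma 5 at these two points, and let $y$ tend to infinity sufficiently slowly with $n$. We find that $U_{t_j}$ and $U_{t_j}^2-2t_j$, stopped at $J$, differ from martingales by at most a deterministic $o(1)$.

Put $\theta_n=t_J$, $X^n_t=U_{t\wedge\theta_n}$ and $Y^n_t=t\wedge\theta_n$. These processes are bounded by $L+1$. They are adapted to the filtration that reveals, at time $t$, the path $\gamma$ up to step $J\wedge\min\{j:t_j>t\}$. Since the steps are small,

$$X^n\ \text{ and }\ (X^n)^2-2Y^n\ \text{ are uniformly within $o(1)$ of martingales.}\tag{4}$$

**The limit.** For a bounded stopping time $\sigma$ and $\delta>0$, optional stopping and (4) give

$$\mathbb E(X^n_{\sigma+\delta}-X^n_\sigma)^2=\mathbb E\big[(X^n_{\sigma+\delta})^2-(X^n_\sigma)^2\big]-2\,\mathbb E\big[X^n_\sigma(X^n_{\sigma+\delta}-X^n_\sigma)\big]\le2\delta+o(1),$$

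uniformly in $\sigma$. By Aldous's criterion [Bi, Theorem 16.10], the bounded continuous processes $X^n$ are tight.

Let $(X,\theta)$ be a subsequential limit of $(X^n,\theta_n)$, and put $Y_t=t\wedge\theta$. By (4), $X$ and $X^2-2Y$ are continuous martingales in the filtration of $(X,Y)$. By the Dambis–Dubins–Schwarz theorem, $X_t=\sqrt2\,\beta_{t\wedge\theta}$ for a standard Brownian motion $\beta$.

By the definition of $J$, either $\theta\ge L$ or $\sup|X|\ge L$. So for fixed $T<L$, along the subsequence,

$$\limsup_n\mathbb P(\theta_n\le T)\le\mathbb P(\theta\le T)\le\mathbb P\Big(\sqrt2\max_{[0,T]}|\beta|\ge L\Big).$$

On $[0,T]$ we have $U=X^n$ when $\theta_n>T$, and $X=\sqrt2\,\beta$ when $\theta>T$. The right-hand side above tends to zero as $L\to\infty$. Hence $U$ converges in law to $\sqrt2\,\beta$ on $[0,T]$. ∎

## 7. Two consequences

We keep the setting of the theorem.

**Uchiyama's boundary estimate.** The proof above did not need [U, Proposition 4.6], but that estimate follows from Lemma 4. Let $\varphi_n=(\psi_n-i)/(\psi_n+i)$, and let

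$$\Omega_\lambda=\{z:1-\delta<|z|<1,\ |z-1|<(\lambda+1)\delta\}.$$

**Corollary.** *For every $\varepsilon>0$ there is $\Lambda>8$, depending only on $\varepsilon$, such that the following holds for each $\delta_0>0$, all large $n$, and all $\delta\in[\delta_0,2/\Lambda]$. Start the walk at a vertex whose $\varphi_n$-image is in $\overline{\Omega}_1$. Condition it, when possible, to leave $\varphi_n^{-1}(\Omega_\Lambda)$ without hitting $\partial D_n$ at a positive time. Then it leaves through one of the two short sides with probability at most $\varepsilon$.*

*Proof.* By compactness, we may assume that $\delta=\delta_n$ converges. For the walk killed on $\partial D_n$, let $A_n(x)$ be the probability of leaving through a short side, and let $B_n(x)$ be the probability of leaving before being killed. By Lemma 2, these converge uniformly on $\overline\Omega_3$ to their Brownian counterparts $A$ and $B$.

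In the coordinate $\log z$, the usual harmonic measure estimate for a strip gives $A\le Ce^{-c\Lambda}B$ on $\overline\Omega_3$, with absolute constants. Choose $\Lambda$ with $Ce^{-c\Lambda}<\varepsilon$. Then $A_n-\varepsilon B_n\le0$ on $\overline\Omega_2$ for large $n$. This follows from convergence away from the unit circle, and from Lemma 4 near each point of the circle. For a starting point on $\partial D_n$, average over the first step. ∎

**Convergence of curves.** If $p$ is symmetric, the theorem upgrades to convergence of $\psi_n(\gamma^n)$ to chordal SLE₂ in the uniform spherical metric, modulo time change. The deduction is that of [Su] and [U, §5.4].

By the reversibility of loop-erased walk [L], the reversal of $\gamma^n$ has the law of the same construction with $a_n$ and $b_n$ exchanged. So the theorem gives convergence of the driving functions in both directions. For simple curves and $\kappa\le4$, such two-sided convergence to SLE$_\kappa$ implies uniform convergence in law [SS, Corollary 1.8].
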